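\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\G{{\mathcal G}}
\def\Var{\mathop{\rm Var}\nolimits}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\large\bf
Large deviations for arbitrary L\'evy processes,\\
random walks and their maxima}

\begin{abstract}\noindent
We determine the logarithmic asymptotics of the tails of $X_t$ and of
$M_t:=\sup_{s\le t}X_s$ for every L\'evy process and every random walk.
Nothing is assumed about moments, drift or regularity of tails.
The error is bounded with absolute constants, so the results are uniform
in the process, the time horizon and the level.
The rate is found by optimising over $k$ big jumps combined with
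an exponential tilt of the rest of the process.
With $k$ jumps it is correct within the factor $1+1/k$, which is sharp;
the earlier estimate of Hahn and Klass for arbitrary sums is correct
within the factor $2$. For the maximum one further term is needed,
a general form of the integrated tail from the subexponential theory.
We also prove a principle of $k$ big jumps and a tilt
for the conditioned process.
\\[2mm]
{\it Keywords}: L\'evy process, random walk, large deviations,
heavy tails, Chernoff bound, big jumps, ruin probability.

{\it AMS subject classification}: 60F10, 60G51, 60G50, 60E15
\end{abstract}

\section{Introduction}

Let $X_t$, $t\ge0$, be a real L\'evy process with $X_0=0$ and
\begin{eqnarray*}
\log\E e^{i\theta X_1} &=& i\alpha\theta-\frac{\sigma^2\theta^2}{2}
+\int\bigl(e^{i\theta v}-1-i\theta v\I\{|v|\le1\}\bigr)\Pi(dv),
\end{eqnarray*}
and let $M_t:=\sup_{s\le t}X_s$. The process is {\it light-tailed} if
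$\E e^{\lambda X_1}<\infty$ for some $\lambda>0$, and {\it heavy-tailed}
if there is no such $\lambda$. Large values of $X_t$ and $M_t$ are
described by two separate theories.

For a light-tailed process the starting point is the Chernoff bound
\begin{eqnarray}\label{chernoff}
\P\{X_t\ge x\} &\le& \inf_{\lambda\ge0}\E e^{\lambda(X_t-x)}.
\end{eqnarray}
By Cram\'er's theorem it has the right exponential order when $x$ grows
linearly with $t$. Likewise, if the drift is negative and
$\E e^{\gamma X_1}=1$ for some $\gamma>0$, then
$\log\P\{M_\infty>x\}\sim-\gamma x$. A high level is reached through
many small contributions whose law is exponentially tilted.

For a heavy-tailed process \eqref{chernoff} says nothing, and one imposes
a regularity condition on $\overline F(x):=\P\{X_1>x\}$. The usual one is
{\it strong subexponentiality},
$\int_0^x\overline F(x-y)\overline F(y)dy\sim2\overline F(x)\E X_1^+$.
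Under this condition, and for $a:=\E X_1\in(-\infty,0)$,
Korshunov (2018) proved that
\begin{eqnarray}\label{korshunov}
\P\{M_t>x\} &\sim& \frac1{|a|}\int_x^{x+|a|t}\Pi(v,\infty)dv
\quad\mbox{as }x\to\infty
\end{eqnarray}
uniformly in $t>0$. This extends the theorem of Veraverbeke (1977);
random horizons are treated by Foss et al. (2023).
Here a high level is reached by one big jump.

The two theories leave a wide gap. A heavy-tailed law need not be
subexponential. Moreover, neither result is uniform in the process:
both may fail when the drift tends to zero, or when the jumps are capped at
a level which grows with $x$. Many intermediate regimes have been analysed,
each under its own assumptions. The underlying question is how small
$\P\{M_t>x\}$ is for an {\it arbitrary} process, and whether there is
any mechanism of large deviations besides big jumps and tilting.

We answer this question on the logarithmic scale. Throughout, $C$ and $c$
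denote positive {\it absolute} constants which may change from line to line.
Put $\omega(u):=\sqrt{(u+2)\log(u+2)}$. For quantities $A$, $B\in[0,\infty]$
we write
\begin{eqnarray*}
A\simeq B &\mbox{ if }& A\le B+C\omega(B)\ \mbox{ and }\ B\le A+C\omega(A).
\end{eqnarray*}
Thus $A/B\to1$ as soon as either quantity tends to infinity, however the
process, $t$ and $x$ vary. The relation is transitive, is preserved by infima,
and holds whenever $|A-B|\le C\omega(A)<\infty$. It does not identify
prefactors, so \eqref{korshunov} remains more precise where it applies.

In Section \ref{sec:Levy} we show that $-\log\P\{X_t>x\}\simeq I(t,x)$
for a function $I$ given in terms of $(\alpha,\sigma^2,\Pi)$
(Theorem \ref{thm:Levy}), and we describe the conditioned process
(Theorem \ref{thm:principle}). Section \ref{sec:max} gives the rate for $M_t$,
for all $t\in(0,\infty]$ (Theorem \ref{thm:max}).
Random walks are considered in Section \ref{sec:rw} and ruin probabilities
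in Section \ref{sec:risk}. Earlier work is reviewed after
Theorems \ref{thm:Levy} and \ref{thm:compare}.

\section{Asymptotics for L\'evy process at a given time}
\label{sec:Levy}

For $h\ge0$, let
$X^h_t:=X_t-\sum_{s\le t}(X_s-X_{s-}-h)^+$
be the process with its jumps capped at $h$. For $\lambda\ge0$,
\begin{eqnarray*}
\kappa_h(\lambda)\ :=\ \log\E e^{\lambda X^h_1}
&=& \alpha\lambda+\frac{\sigma^2\lambda^2}{2}
+\int\bigl(e^{\lambda(v\wedge h)}-1-\lambda v\I\{|v|\le1\}\bigr)\Pi(dv).
\end{eqnarray*}
The {\it price of a tilt} which brings $X^h_t$ to the level $z$ is
\begin{eqnarray*}
\Lambda_h(t,z) &:=& \sup_{\lambda\ge0}\bigl(\lambda z-t\kappa_h(\lambda)\bigr).
\end{eqnarray*}
(If the positive jumps are not summable, then $X^0_t=-\infty$ and
$\Lambda_0\equiv\infty$.) The {\it price of a jump} of size $y$ is
the nondecreasing function
\begin{eqnarray*}
q_t(y) &:=& \log^+\frac1{t\Pi[y,\infty)}\quad\mbox{for }y>0,\qquad q_t(0):=0.
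\end{eqnarray*}
For $k\ge1$ define
\begin{eqnarray}\label{def.Ik}
I_k(t,x) &:=&
\inf_{\substack{y_1\ge\ldots\ge y_k\ge0,\ z\in\R\\ y_1+\ldots+y_k+z>x}}
\bigl\{q_t(y_1)+\ldots+q_t(y_k)+\Lambda_{y_k}(t,z)\bigr\},
\end{eqnarray}
and put $I(t,x):=\sup_{k\ge1}I_k(t,x)$.

\begin{Theorem}\label{thm:Levy}
Let $X$ be any L\'evy process, $t>0$, $x\in\R$ and $L:=-\log\P\{X_t>x\}$.
If $L<\infty$ then, for every $k\ge1$,
\begin{equation}\label{main}
I_k(t,x)-2\sqrt L-1\ \le\ L\ \le\
\Bigl(1+\frac1k\Bigr)I_k(t,x)+(k+2)\log(L+2)+6.
\end{equation}
If $L=\infty$ then $I_k(t,x)=\infty$. In particular,
\begin{eqnarray*}
-\log\P\{X_t>x\} &\simeq& I(t,x).
\end{eqnarray*}
\end{Theorem}

So the number of big jumps needed for a prescribed relative accuracy
does not depend on the process. The factor $1+1/k$ cannot be lowered.
Indeed, let $X$ be a Poisson process with rate $e^{-A}$, $t=1$ and $x=k$.
Then $L=(k+1)A+O(1)$ as $A\to\infty$, while $y_i=1$ and $z\downarrow0$
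give $I_k\le kA$.

Some discrete optimisation is also unavoidable. If $X$ is compound Poisson
with $\Pi=\sum_{j\le d}e^{-Ac_j}\delta_{v_j}$, where $c_j$, $v_j>0$, then $L/A$
converges to the minimum of $\sum c_jn_j$ over integers $n_j\ge0$ with
$\sum v_jn_j>x$. This is a knapsack problem, and \eqref{chernoff}
is its linear relaxation. Fixing the $k$ largest items and relaxing
the others, as in \eqref{def.Ik}, is the idea of the approximation scheme
of Sahni (1975).

The closest result known to us is that of Hahn and Klass (1997).
For sums $S_n$ of arbitrary independent identically distributed variables,
they use one truncation and one exponential bound to build a quantity $\Phi$
with $c\Phi^2\le\P\{S_n\ge x\}\le2\Phi$, and they show that both bounds can be
attained. This determines the logarithm of the probability within the
factor $2$, as does the case $k=1$ above. Compound Poisson laws are treated
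in Hahn and Klass (1998). Jain and Pruitt (1987) found the logarithmic
asymptotics for {\it lower} tails of subordinators, where big jumps play
no role. The general estimates of Hitczenko and Montgomery-Smith (2001) and
Klass and Nowicki (2010) concern quantiles, so they involve a change of the
level $x$.

Combining truncation with \eqref{chernoff} is a classical device,
see Fuk and Nagaev (1971). Under regularity conditions much finer asymptotics
are available; see Nagaev (1969), Borovkov and Borovkov (2008),
Denisov et al. (2008), Rhee et al. (2019) and Wu and Xu (2026).

The key step of the proof is a converse to \eqref{chernoff}: the Chernoff
bound is wrong by at most one jump, up to a factor linear in the exponent.
For $\Lambda=0$ this is close in spirit to the inequality of Feige (2006).
Part (ii) is needed in Section \ref{sec:rw}.

\begin{Lemma}\label{l:reverse}
Let one of the following hold:

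{\rm(i)} $Z$ is infinitely divisible with L\'evy measure carried by
$(-\infty,h]$, $h\ge0$, and $Z':=Z$;

{\rm(ii)} $Z=\eta_1+\ldots+\eta_n$, $n\ge1$, with independent identically
distributed $\eta_i\le h$, $h\in\R$, and $Z':=Z-\eta_n$.\\If $\P\{Z>z\}>0$ and $e^{-\Lambda}=\inf_{\lambda\ge0}\E e^{\lambda(Z-z)}$, then
\begin{eqnarray*}
\P\{Z'>z-h\} &\ge& \frac{e^{-\Lambda}}{155(1+\Lambda)}.
\end{eqnarray*}
\end{Lemma}

\begin{proof}
We tilt until $z$ is roughly a median, and then use a Poincar\'e inequality
to exclude a gap in the tilted law near $z$.

The function $\phi(\lambda):=\log\E e^{\lambda(Z-z)}$ is finite on
$[0,\infty)$, satisfies $\phi\ge-\Lambda$, and tends to infinity because
$\P\{Z>z\}>0$. Define
$d\P_\lambda:=e^{\lambda(Z-z)-\phi(\lambda)}d\P$ and
$g_\lambda(u):=\min(1,\lambda(u-z)^+)$. Then $\E_\lambda g_\lambda(Z)$
is continuous in $\lambda$, vanishes at $0$, and
\begin{eqnarray*}
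1-\E_\lambda g_\lambda(Z) &\le& \P_\lambda\{Z<z+1/\lambda\}
\ \le\ e^{1-\phi(\lambda)}.
\end{eqnarray*}
So we can fix $\lambda>0$ with $\E_\lambda g_\lambda(Z)=1/2$; write $g=g_\lambda$.
The last display gives $\phi(\lambda)\le2$, whence
\begin{eqnarray}\label{hellinger}
D\ :=\ \phi(\lambda)-2\phi(\lambda/2) &\le& 2+2\Lambda.
\end{eqnarray}
Put $\varepsilon:=e^{\Lambda+1}\P\{Z'>z-h\}$. Since $Z>z$ implies $Z'>z-h$,
we have $\P_\lambda\{z<Z<z+1/\lambda\}\le\varepsilon$ and
\begin{eqnarray}\label{var.lower}
\Var_\lambda g(Z) &=& \frac14-\E_\lambda g(Z)(1-g(Z))\ \ge\ \frac{1-\varepsilon}4.
\end{eqnarray}
It suffices to prove that
\begin{eqnarray}\label{var.upper}
\Var_\lambda g(Z) &\le& 7\varepsilon D,
\end{eqnarray}
because \eqref{hellinger}--\eqref{var.upper} yield
$\varepsilon\ge1/(57(1+\Lambda))$, and $57e<155$.
We use the inequality
\begin{eqnarray}\label{elementary}
\min(1,u)^2 &\le& 7(1-e^{-u/2})^2,\qquad u\ge0,
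\end{eqnarray}
which follows from concavity and $(1-e^{-1/2})^2>1/7$.

(i) Let $Z$ have Gaussian variance $\varsigma^2$ and L\'evy measure $\nu$.
Under $\P_\lambda$ it is infinitely divisible with the same $\varsigma^2$
and L\'evy measure $e^{\lambda v}\nu(dv)$. The Poincar\'e inequality for
infinitely divisible laws (Chen (1985)) states that
\begin{eqnarray*}
\Var_\lambda g(Z) &\le& \varsigma^2\E_\lambda g'(Z)^2
+\int\E_\lambda\bigl(g(Z+v)-g(Z)\bigr)^2e^{\lambda v}\nu(dv).
\end{eqnarray*}
The first term is at most $\varepsilon\varsigma^2\lambda^2$. In the second,
$|g(Z+v)-g(Z)|\le\min(1,\lambda|v|)$. For $0<v\le h$ this difference vanishes
unless $z-h<Z<z+1/\lambda$, an event of $\P_\lambda$-probability
at most $\varepsilon$. For $v<0$ it vanishes unless $z<Z<z-v+1/\lambda$,
an event of $\P_\lambda$-probability at most $\varepsilon e^{-\lambda v}$.
Hence, by \eqref{elementary} and the L\'evy--Khintchine formula,
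\begin{eqnarray*}
\Var_\lambda g(Z) &\le& \varepsilon\Bigl(\varsigma^2\lambda^2
+\int\min(1,\lambda|v|)^2e^{\lambda v^+}\nu(dv)\Bigr)\\
&\le& 7\varepsilon\Bigl(\frac{\varsigma^2\lambda^2}4
+\int(e^{\lambda v/2}-1)^2\nu(dv)\Bigr)\ =\ 7\varepsilon D.
\end{eqnarray*}

(ii) Let $G$ be the law of $\eta_1$ and $f(u):=e^{\lambda u}/\E e^{\lambda\eta_1}$.
The inequality of Efron and Stein (1981) gives
\begin{eqnarray*}
\Var_\lambda g(Z) &\le& n\iint_{u>v}
\E_\lambda\bigl(g(Z'+u)-g(Z'+v)\bigr)^2f(u)f(v)G(du)G(dv).
\end{eqnarray*}
The difference vanishes outside $A_v:=\{z-h<Z'<z-v+1/\lambda\}$, and
$$
f(v)\P_\lambda(A_v)\ =\ \E\{e^{\lambda(Z'+v-z)-\phi(\lambda)};A_v\}\ \le\ \varepsilon.
$$
By \eqref{elementary},
$\min(1,\lambda(u-v))^2f(u)\le7(\sqrt{f(u)}-\sqrt{f(v)})^2$. Therefore
$$
\Var_\lambda g(Z)\ \le\ 7\varepsilon n\Var\sqrt{f(\eta_1)}
\ =\ 7\varepsilon n(1-e^{-D/n})\ \le\ 7\varepsilon D.
$$
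This proves \eqref{var.upper} in both cases.
\end{proof}

Fix $t$ and list the positive jumps on $[0,t]$ in decreasing order by means of
the usual series representation. Let $\Gamma_1<\Gamma_2<\ldots$ be the points
of a unit rate Poisson process and
$$
\chi(\gamma):=\inf\{y\ge0:t\Pi(y,\infty)\le\gamma\},\qquad
\Delta_i:=\chi(\Gamma_i).
$$
We may assume that the positive jumps are the nonzero $\Delta_i$, placed at
independent uniform times. The definition of $\chi$ shows that
\begin{eqnarray}\label{q.chi}
q_t(\chi(\gamma)) &\le& \log^+(1/\gamma).
\end{eqnarray}
The variable $R_\gamma:=X_t-\sum_{\Gamma_i\le\gamma}\Delta_i$ is infinitely
divisible with L\'evy measure carried by $(-\infty,\chi(\gamma)]$, and
$R_\gamma\le X_t^{\chi(\gamma)}$. Given
$\G_k:=\sigma(\Gamma_1,\ldots,\Gamma_k)$, the remainder
$X_t-\Delta_1-\ldots-\Delta_k$ has the law of $R_\gamma$ with $\gamma=\Gamma_k$.

The next lemma shows that $q_t(y)$ is indeed the price of one more jump.
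Let $\rho(u):=u(2+\log(1/u))$, $\rho(0):=0$; this function increases on $[0,1]$.

\begin{Lemma}\label{l:insert}
For all $y\ge0$ and $w\in\R$,
\begin{eqnarray*}
e^{-q_t(y)}\P\{X_t>w-y\} &\le& \rho(\P\{X_t>w\}).
\end{eqnarray*}
\end{Lemma}

\begin{proof}
Let $\gamma:=e^{-q_t(y)}\le1$, so that $\chi\ge y$ on $(0,\gamma)$,
and let $N$ count the points $\Gamma_i<\gamma$. Put $A:=\{X_t>w\}$.
By the Mecke formula (Last and Penrose (2018, Theorem 4.1)),
$$
\E\{N;A\}\ =\ \int_0^\gamma\P\{X_t+\chi(u)>w\}du\ \ge\ \gamma\P\{X_t>w-y\}.
$$
If $\P(A)>0$, then Jensen's inequality and $\E e^N\le e^{e-1}$ give
$\E\{N|A\}\le\log\E\{e^N|A\}\le2+\log(1/\P(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Levy}.]
Write $I_k=I_k(t,x)$ and $p=\P\{X_t>x\}$. We first bound $p$ from above.
Put $W:=\sum_{i\ge1}\log^+(1/\Gamma_i)$. Apply the Chernoff bound to the
remainder, and then use \eqref{def.Ik} and \eqref{q.chi}:
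\begin{equation}\label{cond.chernoff}
\P\{X_t>x\mid\G_k\}\ \le\
\sup_{z>x-\Delta_1-\ldots-\Delta_k}e^{-\Lambda_{\Delta_k}(t,z)}
\ \le\ \min(1,e^{W-I_k}).
\end{equation}
For $0<\theta<1$ the right side is at most $e^{\theta(W-I_k)}$, and
\begin{eqnarray}\label{W.mgf}
\E e^{\theta W} &=& \exp\int_0^1(u^{-\theta}-1)du\ =\ e^{\theta/(1-\theta)}.
\end{eqnarray}
Thus $p=0$ if $I_k=\infty$. If $1<I_k<\infty$, the choice
$\theta=1-I_k^{-1/2}$ gives $p\le\exp\{-(\sqrt{I_k}-1)^2\}$.
In all cases $\sqrt{I_k}\le\sqrt L+1$, which is the left inequality
in \eqref{main}.

To bound $p$ from below, take any $y_1,\ldots,y_k$, $z$ admissible in
\eqref{def.Ik} and of finite price. Put $h:=y_k$, $\Lambda:=\Lambda_h(t,z)$
and $z':=x-y_1-\ldots-y_k<z$. As $\Lambda<\infty$, we have
$\P\{X^h_t>z'\}>0$. Also $\Lambda_h(t,z')\le\Lambda$ and $X_t\ge X^h_t$.
So Lemma \ref{l:reverse}(i) yields
\begin{eqnarray*}
\P\{X_t>z'-h\} &\ge& \frac{e^{-\Lambda}}{155(1+\Lambda)}.
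\end{eqnarray*}
Now apply Lemma \ref{l:insert} $k+1$ times, with the jumps
$h,y_k,\ldots,y_1$, to raise the level from $z'-h$ to $x$.
This shows that $p>0$. All the probabilities met on the way are at least $p$,
and $\rho(u)\le(L+2)u$ for $u\ge p$. Hence
\begin{equation}\label{lower.scenario}
L\ \le\ \sum_{i=1}^kq_t(y_i)+q_t(y_k)+\Lambda
+\log\bigl(155(1+\Lambda)\bigr)+(k+1)\log(L+2).
\end{equation}
Here $q_t(y_k)\le\frac1k\sum_iq_t(y_i)$. Consequently,
$$
L\ \le\ \Bigl(1+\frac1k\Bigr)\Bigl(\sum_{i=1}^kq_t(y_i)+\Lambda\Bigr)
+(k+2)\log(L+2)+6;
$$
for $\Lambda\le L$ this follows from \eqref{lower.scenario}, and for
$\Lambda>L$ it is trivial. Taking the infimum proves the right inequality
in \eqref{main}.

Finally, let $L<\infty$. The left inequality gives $I\le L+2\sqrt L+1$.
The right one with $k=\lceil\sqrt{(L+2)/\log(L+2)}\,\rceil$ then gives
$L\le I+C\omega(L)$.
\end{proof}

The same two lemmas describe the conditioned process. Let
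$\pi:=\P\{X_t>x\mid\G_k\}$. On $\{\pi>0\}$, let $\lambda_*$ be the smallest
minimiser of $\E\{e^{\lambda(X_t-x)}\mid\G_k\}$ over $\lambda\ge0$,
and let $\beta$ be the minimum; put $\beta:=0$ on $\{\pi=0\}$.
If $p=\P\{X_t>x\}>0$, define a probability measure by
\begin{eqnarray*}
d\Q_k &:=& \I\{\pi>0\}\,\frac\pi p\,\frac{e^{\lambda_*(X_t-x)}}\beta\,d\P.
\end{eqnarray*}
Under $\Q_k$, given $\G_k$, the path on $[0,t]$ consists of $k$ jumps at
independent uniform times plus an independent, exponentially tilted
L\'evy process. The following is the {\it principle of $k$ big jumps and a tilt}.
It is a rough but universal counterpart of the single big jump principle
in Korshunov (2018) and of Gibbs conditioning in Csisz\'ar (1984).

\begin{Theorem}\label{thm:principle}
Let $X$ be any L\'evy process and $p=e^{-L}>0$.
For every $k\ge1$ and every event $E$,
\begin{eqnarray*}
\P\{E\mid X_t>x\}^2 &\le& 310(L+2)^2\,p^{-1/(k+1)}\,\Q_k(E).
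\end{eqnarray*}
\end{Theorem}

In particular, if $\Q_k(E)\le p^\delta$ for a fixed $\delta>1/(k+1)$, then the
conditional probability of $E$ tends to zero as $p\to0$.

\begin{proof}
The density of $\P\{\cdot\mid X_t>x\}$ with respect to $\Q_k$ is at most
$\beta/\pi$, and $\E\{\beta/\pi\mid X_t>x\}=\E\beta/p$.
By the Cauchy--Schwarz inequality,
$\P\{E\mid X_t>x\}^2\le\Q_k(E)\E\beta/p$.

Put $r:=\P\{X_t+\Delta_k>x\}\ge p$. Applying Lemma \ref{l:reverse}(i)
to the remainder, conditionally on $\G_k$ and on the event $\{\beta>p\}$, we get
$$
\E\beta\ \le\ p+155(1+L)r\ \le\ 155(L+2)r.
$$
For $\gamma:=(r/2)^{1/k}$ we have $\P\{\Gamma_k<\gamma\}\le\gamma^k=r/2$,
so $\P\{X_t>x-\chi(\gamma)\}\ge r/2$. Lemma \ref{l:insert} and \eqref{q.chi}
now give $(r/2)^{1+1/k}\le(L+2)p$. Hence $r\le2(L+2)p^{k/(k+1)}$,
and the result follows.
\end{proof}

\section{Asymptotics for the maximum of L\'evy process}
\label{sec:max}

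For $y>0$ consider the functions introduced by Pruitt (1981),
\begin{eqnarray*}
V(y) &:=& \sigma^2/y^2+\int\min(1,v^2/y^2)\Pi(dv),\\
b(y) &:=& \alpha+\int v\bigl(\I\{|v|\le y\}-\I\{|v|\le1\}\bigr)\Pi(dv),\\
H(y) &:=& V(y)+|b(y)|/y.
\end{eqnarray*}
The process needs a time of order $1/H(y)$ to move by $y$. So the integral
\begin{eqnarray*}
K(t,x) &:=& \int_{(2x,\infty)}\min\Bigl(t,\frac1{H(y)}\Bigr)\Pi(dy)
\end{eqnarray*}
measures the chance that a jump $y>2x$ comes before the process has sunk too far.

\begin{Theorem}\label{thm:max}
Let $X$ be any L\'evy process, $0<t\le\infty$ and $x>0$. Then
\begin{eqnarray*}
-\log\P\{M_t>x\} &\simeq& J(t,x)\ :=\
\min\Bigl\{\inf_{0<s\le t}I(s,x),\ \log^+\frac1{K(t,x)}\Bigr\}.
\end{eqnarray*}
\end{Theorem}

Here and below $s$ is finite. The theorem is a consequence of
Theorem \ref{thm:Levy} and a much sharper comparison of the maximum with
the marginal laws. Let $\Theta(u):=u(2+\log(1/u))^2$, $\Theta(0):=0$,
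which increases on $[0,1]$.

\begin{Theorem}\label{thm:compare}
Let $X$ be any L\'evy process, $0<t\le\infty$ and $x>0$.
Put $m:=\sup_{s\le t}\P\{X_s>x\}$ and $K:=K(t,x)$. Then
\begin{eqnarray}\label{compare}
c\min(1,K+m)\ \le\ \P\{M_t>x\} &\le& C\bigl(K+\Theta(m)\bigr).
\end{eqnarray}
\end{Theorem}

If $a=\E X_1\in(-\infty,0)$, then $H(y)\sim|a|/y$, while the right side of
\eqref{korshunov} equals $\int_{(x,\infty)}\min(t,(y-x)/|a|)\Pi(dy)$.
Thus $K$ is a rough form of Korshunov's integral, restricted to jumps above $2x$.
It cannot be omitted from Theorem \ref{thm:max}. For example, let $a<0$,
let there be no negative jumps, and let $\Pi(y,\infty)\sim1/(y\log^2y)$.
Then $\P\{M_\infty>x\}$ is of order $1/\log x$ by \eqref{korshunov}.
On the other hand $m=O(1/\log^2x)$, by \eqref{line} below with
$y=\max(x,|a|s)$. Brownian motion with negative drift shows that $\Theta(m)$
cannot be replaced by $m$.

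For fixed $t$ and long-tailed $X_t$, the tails of $M_t$ and $X_t$ were compared
by Willekens (1987). Integrals akin to $K(\infty,x)$ occur for infinite means in
Erickson (1973) and Denisov et al. (2004). Non-asymptotic upper bounds for maxima
under moment conditions are due to Kugler and Wachtel (2013). Asymptotics
which are uniform in a vanishing drift were obtained, for regular tails, by
Denisov and Kugler (2014) and Kamphorst and Zwart (2015).

We use three known facts. First, removing the jumps of modulus above $y$ and
applying Kolmogorov's inequality gives
\begin{eqnarray}\label{line}
\P\Bigl\{\sup_{r\le s}|X_r-b(y)r|>y/4\Bigr\} &\le& 16sV(y).
\end{eqnarray}
Second, the concentration function of an infinitely divisible law satisfies
\begin{eqnarray}\label{concentration}
\sup_{w\in\R}\P\{w\le X_s\le w+y\} &\le& \frac{C}{\sqrt{sV(y)}},
\end{eqnarray}
see Petrov (1975, Ch. III). Third, for $t<\infty$, let $\ell_1$, $\ell_2$, \ldots\
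be obtained by repeatedly breaking a uniform fraction off a stick of length $t$,
so that
\begin{eqnarray}\label{sticks.mean}
\E\sum_nf(\ell_n) &=& \int_0^tf(s)\frac{ds}s\quad\mbox{for }f\ge0.
\end{eqnarray}
Given the $\ell$'s, let $\xi_n$ be independent with the laws of $X_{\ell_n}$.
If $g_t:=\inf\{s:M_s=M_t\}$, then
\begin{eqnarray}\label{sticks}
(M_t,g_t) &\stackrel d=& \Bigl(\sum_n\xi_n^+,\ \sum_n\ell_n\I\{\xi_n>0\}\Bigr).
\end{eqnarray}
This is due to Pitman and Uribe Bravo (2012), and for all L\'evy processes to
Gonz\'alez C\'azares and Mijatovi\'c (2022).

We also need a maximal inequality for short time windows.
Unlike the inequalities of L\'evy and Ottaviani, it does not lower the level.

\begin{Lemma}\label{l:window}
Let $X$ be a L\'evy process, or a random walk with all times integer.
If $N\ge1$ is an integer, $\delta>0$ and $s\ge N\delta$, then, for all $x$,
\begin{eqnarray*}
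\P\Bigl\{\sup_{s-\delta\le r\le s}X_r>x\Bigr\}
&\le& 32\sup_{r\le s}\P\{X_r>x\}+2e^{-N/32}.
\end{eqnarray*}
\end{Lemma}

\begin{proof}
Fix $\varepsilon>0$. Let $u$ be a median of $-\inf_{r\le\delta}X_r$, and let
$\mu<\infty$ be the supremum of all medians of the variables $X_r$, $r\le\delta$.
Then $\P\{X_r\le\mu\}\ge1/2$ for all $r\le\delta$, and
$\P\{X_{r_*}>\mu-\varepsilon\}\ge1/2$ for some $r_*\le\delta$.
The strong Markov property at the first passage below $\varepsilon-u$ gives
\begin{eqnarray}\label{low}
\P\{X_\delta\le\mu-u+\varepsilon\} &\ge& 1/4.
\end{eqnarray}
Let $E$ be the event that $X$ exceeds $x+2\varepsilon$ somewhere in
$[s-\delta,s]$, and let $A:=\{X_s\ge x+2\varepsilon-u\}$.
By the strong Markov property again, $\P(A)\ge\P(E)/2$.

Split $[s-N\delta,s]$ into $N$ blocks of length $\delta$. Call a block
{\it low} if the increment of $X$ over it is at most $\mu-u+\varepsilon$.
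By \eqref{low} and Hoeffding's inequality, at least $N/8$ blocks are low,
except with probability $e^{-N/32}$. The increments are exchangeable and $A$
is symmetric in them, so
\begin{eqnarray*}
\P\{A,\mbox{ the last block is low}\} &\ge& (\P(A)-e^{-N/32})/8.
\end{eqnarray*}
On this event $X_{s-\delta}\ge x+\varepsilon-\mu$. Therefore
$$
\P\{X_{s-\delta+r_*}>x\}\ \ge\ \frac12\P\{X_{s-\delta}\ge x+\varepsilon-\mu\}
\ \ge\ \frac{\P(E)}{32}-\frac{e^{-N/32}}{16}.
$$
It remains to let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}.]
By monotone convergence we may assume $t<\infty$. Put $p:=\P\{M_t>x\}$.
We may also assume $V(x)>0$, since otherwise $X$ is linear, $K=0$ and $p=m$.

{\it Lower bound.} Clearly $p\ge m$. Let $\zeta$ be the number of $s\le t$
with $M_s-M_{s-}>x$. At each such time $X_s=M_s$, so the strong Markov property
gives $\P\{\zeta\ge n\}\le p^n$ and $\E\zeta\le p/(1-p)$.
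By time reversal, $M_s-X_s$ has the law of $-\inf_{r\le s}X_r$.
By \eqref{line}, this variable is at most $y/2$ with probability at least $1/2$
if $s\le1/(32H(y))$. The compensation formula yields
\begin{eqnarray}\label{zeta}
\E\zeta &\ge& \int_{(2x,\infty)}\Pi(dy)\int_0^t\P\{M_s-X_s\le y/2\}ds\ \ge\ K/64.
\end{eqnarray}
Hence $p\ge K/(64+K)$.

{\it Upper bound for small $p$.} Assume $0<p\le1/8$. Put $L:=-\log p$,
$\tau:=\inf\{s:X_s>x\}$ and
$$
s_0:=p^2/V(x),\qquad s_1:=p^{-4}/V(x),\qquad s_2:=p^{-6}/V(x).
$$
Then $p\le P_1+P_2+P_3$, where
\begin{eqnarray*}
P_1 &:=& \P\{M_t>x,\ \tau\le s_2\},\\
P_2 &:=& \P\{x<M_t\le4x,\ \tau>s_2\},\\
P_3 &:=& \P\{M_t>4x\}.
\end{eqnarray*}

Consider $P_1$. For $r\le t$, cover $[r/2,r]$ by $N$ windows of length $r/(2N)$.
Lemma \ref{l:window} gives, whatever the value of $p$,
\begin{eqnarray}\label{dyadic}
\P\Bigl\{\sup_{r/2\le s\le r}X_s>x\Bigr\} &\le& N(32m+2e^{-N/32}).
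\end{eqnarray}
Using this with $r\wedge t$ in place of $r$ and $N=\lceil96L\rceil$, we obtain
\begin{eqnarray*}
\P\{M_t>x,\ \tau\in[r/2,r)\} &\le& CL(m+p^3)\quad\mbox{for every }r>0.
\end{eqnarray*}
The range $[s_0,s_2]$ is covered by $CL$ such intervals. By \eqref{line},
outside an event of probability $16p^2$ we have $|X_s-b(x)s|\le x/4$ for all
$s\le s_0$. Then $\tau<s_0$ forces $b(x)>0$ and $3x/4\le b(x)\tau\le5x/4$,
which requires one more interval. Thus
\begin{eqnarray}\label{P1}
P_1 &\le& CL^2(m+p^3)+16p^2\ \le\ C(L^2m+p^2).
\end{eqnarray}

On the event in $P_2$ we have $g_t>s_2$ and $M_t\le4x$. In the representation
\eqref{sticks}, either $\ell_n>s_1$ and $0<\xi_n\le4x$ for some $n$,
or $\sum_n\ell_n\I\{\ell_n\le s_1\}>s_2$. By \eqref{sticks.mean},
\eqref{concentration} and Markov's inequality,
\begin{eqnarray}\label{P2}
P_2 &\le& \int_{s_1}^\infty\frac C{\sqrt{sV(x)}}\frac{ds}s+\frac{s_1}{s_2}
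\ \le\ Cp^2.
\end{eqnarray}

Now consider $P_3$. By the strong Markov property at $\tau$,
$\P\{M_t>4x,X_\tau\le3x\}\le p^2$. If instead $X_\tau>3x$, the process makes
a jump $y>2x$ from a point of the strip $S_y:=[3x-y,x]$.
By the compensation formula,
\begin{equation}\label{P3.pre}
P_3\ \le\ p^2+\int_{(2x,\infty)}U(y)\Pi(dy),\qquad
U(y):=\E\int_0^t\I\{X_s\in S_y\}ds.
\end{equation}
We claim that $U(y)\le C\min(t,1/H(y))$. As in Pruitt (1981), there is
$s_*\le C/H(y)$ with $\P\{|X_{s_*}|>y\}\ge1/2$. Indeed, if $|b(y)|/y\ge64V(y)$,
take $s_*=2y/|b(y)|$ and use \eqref{line}. Otherwise $H(y)\le65V(y)$,
and \eqref{concentration} applies.

If $s_*\ge t$, the claim follows from $U(y)\le t$. Let $s_*<t$. Denote by $T_1$
the first entrance time to $S_y$, and by $T_{j+1}$ the first entrance time
not earlier than $T_j+s_*$. Given $T_j<t$, the event $T_{j+1}<t$ can occur only
in one of three ways:
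\begin{itemize}\itemsep=0pt
\item the increment over $[T_j,T_j+s_*]$ lies in $[-y,y]$,
which has probability at most $1/2$;
\item this increment exceeds $y$, which has probability at most $p$;
\item this increment is below $-y$, so that $X_{T_j+s_*}<x-y$, and then the
process rises by more than $x$ within time $t$, which has probability at most $p$.
\end{itemize}
The total is at most $3/4$. Hence $U(y)\le s_*\sum_j\P\{T_j<t\}\le4s_*$,
as claimed. So \eqref{P3.pre} gives $P_3\le p^2+CK$.

Together with \eqref{P1} and \eqref{P2} this shows that
$p\le C(K+L^2m+p^2)$. Here $L^2m\le\Theta(m)$ because $m\le p$.
The upper bound in \eqref{compare} follows for $p\le p_0$, where $p_0>0$
is an absolute constant.

{\it Upper bound for $p>p_0$.} We have to show that $K+\Theta(m)\ge c$.
Since $\P\{M_s>x\}\to0$ as $s\downarrow0$, there is $r\le t$ with
$\P\{M_{r/2}>x\}\le p_0<\P\{M_r>x\}$. If $\P\{M_{r/2}>x\}\ge p_0/2$,
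apply the bound just proved at time $r/2$, and note that $K$ and $m$ are
nondecreasing in the horizon. Otherwise the left side of \eqref{dyadic} is
at least $p_0/2$, and a large absolute $N$ gives $m\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}.]
Put $L_1:=\min\{-\log m,\log^+(1/K)\}$. By \eqref{compare},
$$
ce^{-L_1}\ \le\ \P\{M_t>x\}\ \le\ C\Theta(e^{-L_1}),
$$
so $-\log\P\{M_t>x\}\simeq L_1$. By Theorem \ref{thm:Levy},
$L_1\simeq J(t,x)$, since $\simeq$ is preserved by infima.
\end{proof}

\section{Asymptotics for random walk}
\label{sec:rw}

Let $S_0=0$ and $S_n=Y_1+\ldots+Y_n$, where $Y$, $Y_1$, $Y_2$, \ldots\ are
independent with an arbitrary common distribution on $\R$. For real $y$ and $h$ put
$$
q_n(y):=\log^+\frac1{n\P\{Y\ge y\}},\qquad
\Lambda_h(j,z):=\sup_{\lambda\ge0}\bigl(\lambda z-j\log\E e^{\lambda(Y\wedge h)}\bigr).
$$
For $1\le k\le n$ define
\begin{eqnarray*}
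I^S_k(n,x) &:=&
\inf_{\substack{y_1\ge\ldots\ge y_k,\ z\in\R\\ y_1+\ldots+y_k+z>x}}
\bigl\{q_n(y_1)+\ldots+q_n(y_k)+\Lambda_{y_k}(n-k,z)\bigr\},
\end{eqnarray*}
and $I^S(n,x):=\max_{k\le n}I^S_k(n,x)$.

\begin{Theorem}\label{thm:rw}
Let $n\ge1$, $x\in\R$ and $L:=-\log\P\{S_n>x\}$.
If $L<\infty$ then, for every $k\le n$,
$$
I^S_k(n,x)-2\sqrt L-1\ \le\ L\ \le\
\Bigl(1+\frac1k\Bigr)I^S_k(n,x)+(k+2)\log\bigl(e(L+2)\bigr)+6,
$$
and for $k=n$ the factor $1+1/k$ may be omitted.
If $L=\infty$ then $I^S_k(n,x)=\infty$. In particular,
$-\log\P\{S_n>x\}\simeq I^S(n,x)$.
\end{Theorem}

For the maximum $M^S_n:=\sup_{j\le n}S_j$ we use
\begin{eqnarray*}
H(y) &:=& \E\min(1,Y^2/y^2)+|\E\{Y;|Y|\le y\}|/y,\\
K(n,x) &:=& \E\{\min(n,1/H(Y));\ Y>2x\}.
\end{eqnarray*}

\begin{Theorem}\label{thm:rw.max}
For $1\le n\le\infty$ and $x>0$, the probability $\P\{M^S_n>x\}$ satisfies
\eqref{compare} with $m:=\sup_{j\le n}\P\{S_j>x\}$ and $K:=K(n,x)$.
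In particular,
\begin{eqnarray*}
-\log\P\{M^S_n>x\} &\simeq&
\min\Bigl\{\inf_{1\le j\le n}I^S(j,x),\ \log^+\frac1{K(n,x)}\Bigr\}.
\end{eqnarray*}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:rw}.]
Write $Y_i=\chi(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$
and $\chi(u):=\inf\{y:\P\{Y>y\}\le u\}$. Condition on the $k$ smallest of
$U_1,\ldots,U_n$, which determine the $k$ largest summands
$\Delta_1\ge\ldots\ge\Delta_k$. The other $n-k$ summands are then independent
and stochastically smaller than $Y\wedge h$ with $h=\Delta_k$.
So \eqref{cond.chernoff} holds for $S_n$ with $W:=\sum_{i\le n}\log^+(1/(nU_i))$.
In place of \eqref{W.mgf} we have
$$
\E e^{\theta W}\ =\ \Bigl(1+\frac\theta{n(1-\theta)}\Bigr)^n\ \le\ e^{\theta/(1-\theta)},
$$
and the left inequality follows as before.

Next, for $j\le n$, let $N$ count the $i\le j$ with $U_i<e^{-q_n(y)}/n$.
For these $i$ we have $Y_i\ge y$, and $\E e^N\le e^{e-1}$.
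As in Lemma \ref{l:insert},
\begin{equation}\label{insert.rw}
\frac jn\,e^{-q_n(y)}\P\{S_{j-1}>w-y\}\ \le\ \E\{N;S_j>w\}\ \le\ \rho(\P\{S_j>w\}).
\end{equation}
Take admissible $y_1,\ldots,y_k$, $z$ of finite price, and put
$z':=x-y_1-\ldots-y_k$ and $\Lambda:=\Lambda_{y_k}(n-k,z)$. If $k<n$,
Lemma \ref{l:reverse}(ii) for $n-k$ summands $Y_i\wedge y_k$ gives
\begin{eqnarray*}
\P\{S_{n-k-1}>z'-y_k\} &\ge& \frac{e^{-\Lambda}}{155(1+\Lambda)}.
\end{eqnarray*}
Apply \eqref{insert.rw} for $j=n-k,\ldots,n$ with the jumps $y_k,y_k,\ldots,y_1$.
This shows that $p:=\P\{S_n>x\}>0$. We have $\rho(u)\le(L+2)\max(u,p)$ and
$$
\prod_{j=n-k}^n\frac jn\ \ge\ \frac{(k+1)!}{(k+1)^{k+1}}\ \ge\ e^{-(k+1)}.
$$
So \eqref{lower.scenario} holds with $q_n$ in place of $q_t$ and with $k+1$
added on the right. This implies the right inequality. If $k=n$, a finite price
means $z\le0$, so that $\P\{S_0>z'\}=1$. Then $n$ applications of
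\eqref{insert.rw} suffice and no additional jump is needed.

For the last assertion take $k$ as in the proof of Theorem \ref{thm:Levy}
if that value is less than $n$, and $k=n$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rw.max}.]
We may assume $n<\infty$. Put $p:=\P\{M^S_n>x\}$. Let $N_s$ be an independent
unit rate Poisson process and $X_s:=S_{N_s}$. The present $H$ and $K$ are
those of the L\'evy process $X$.

Let $A(j)$ be the mean number of steps $i\le j$ with $M^S_i-M^S_{i-1}>x$.
As before, $A(n)\le p/(1-p)$. By time reversal $M^S_i-S_i$ is stochastically
increasing in $i$, so $A$ is concave. By \eqref{zeta} and Jensen's inequality,
$K/64\le\E A(N_n)\le A(n)$. This proves the lower bound.

For the upper bound we may assume $m>0$. Put $N:=\lceil32(2+\log(1/m))\rceil$.
If $n\le2N$, then $p\le nm\le C\Theta(m)$. Let $n>2N$.
The integers in $(n/2,n]$ are covered by $2N+1$ windows of length
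$\lfloor n/(2N)\rfloor$ with right ends in that interval.
By Lemma \ref{l:window}, the walk exceeds $x$ there with probability at most $CNm$.
For $t:=\lfloor n/2\rfloor$ we have $\P\{N_t\ge t\}\ge1/2$, so
$\P\{M^S_t>x\}\le2\P\{M_t>x\}$. Finally, for $s\le t$,
$$
\P\{X_s>x\}\ \le\ m+\P\{N_{n/2}>n\}\ \le\ m+e^{-n/6}\ \le\ 2m.
$$
Hence Theorem \ref{thm:compare} gives $\P\{M_t>x\}\le C(K+\Theta(m))$.
This proves \eqref{compare}. The logarithmic form follows from
Theorem \ref{thm:rw} as in the proof of Theorem \ref{thm:max}.
\end{proof}

\section{Application to ruin probabilities}
\label{sec:risk}

Suppose that an insurer starts with capital $u>0$ and collects premiums at rate
$r>0$. Claims arrive at the epochs of a Poisson process $N_s$ with rate $\nu$.
Their sizes $Y_i$ are independent copies of $Y>0$, independent of the arrivals.
The probability of ruin by time $t$ is
\begin{eqnarray*}
\psi(u,t) &:=& \P\Bigl\{\sum_{i\le N_s}Y_i-rs>u\ \mbox{ for some }s\le t\Bigr\}.
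\end{eqnarray*}
The function $J(t,u)$ of Theorem \ref{thm:max} is now built from
\begin{eqnarray*}
\Pi(dy) &=& \nu\P\{Y\in dy\},\\
\kappa_h(\lambda) &=& \nu\bigl(\E e^{\lambda(Y\wedge h)}-1\bigr)-r\lambda,\\
H(y) &=& \nu\E\min(1,Y^2/y^2)+|r-\nu\E\{Y;Y\le y\}|/y.
\end{eqnarray*}

\begin{Corollary}\label{cor:risk}
There is an absolute constant $C$ such that, for every claim size distribution,
all $\nu$, $r$, $u>0$ and all $t\in(0,\infty]$,
\begin{eqnarray*}
e^{-J-C\omega(J)}\ \le\ \psi(u,t) &\le& e^{-J+C\omega(J)},\qquad J=J(t,u).
\end{eqnarray*}
\end{Corollary}

This is a two-sided inequality of Lundberg type which needs neither an adjustment
coefficient nor subexponentiality. Since $C$ is absolute, the safety loading,
the horizon and the retention level of a reinsurance treaty may all vary
with $u$.

In the renewal model with inter-claim times $\tau_i$, ultimate ruin means that the
random walk with steps $Y_i-r\tau_i$ exceeds $u$. So Theorem \ref{thm:rw.max}
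gives the corresponding inequality for $t=\infty$, for any joint law of the
independent identically distributed pairs $(\tau_i,Y_i)$.
Finite horizons in the renewal model are not covered by our results.

\section*{\centering\small References}

\begin{enumerate}\itemsep=0pt\small

\item Borovkov, A. A. and Borovkov, K. A. (2008).
{\it Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions}.
Cambridge Univ. Press.

\item Chen, L. H. Y. (1985). Poincar\'e-type inequalities via stochastic integrals.
{\it Z. Wahrsch. verw. Gebiete} {\bf 69}, 251--277.

\item Csisz\'ar, I. (1984). Sanov property, generalized $I$-projection and
a conditional limit theorem. {\it Ann. Probab.} {\bf 12}, 768--793.

\item Denisov, D., Dieker, A. B. and Shneer, V. (2008). Large deviations for random
walks under subexponentiality: the big-jump domain.
{\it Ann. Probab.} {\bf 36}, 1946--1991.

\item Denisov, D., Foss, S. and Korshunov, D. (2004). Tail asymptotics for the
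supremum of a random walk when the mean is not finite.
{\it Queueing Syst.} {\bf 46}, 15--33.

\item Denisov, D. and Kugler, J. (2014). Heavy traffic and heavy tails for the
maximum of a random walk. arXiv:1403.7325.

\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance.
{\it Ann. Statist.} {\bf 9}, 586--596.

\item Erickson, K. B. (1973). The strong law of large numbers when the mean is
undefined. {\it Trans. Amer. Math. Soc.} {\bf 185}, 371--381.

\item Feige, U. (2006). On sums of independent random variables with unbounded
variance and estimating the average degree in a graph.
{\it SIAM J. Comput.} {\bf 35}, 964--984.

\item Foss, S., Korshunov, D. and Palmowski, Z. (2023). Maxima over random time
intervals for heavy-tailed compound renewal and L\'evy processes. arXiv:2303.17315.

\item Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of
independent random variables. {\it Theory Probab. Appl.} {\bf 16}, 643--660.

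\item Gonz\'alez C\'azares, J. I. and Mijatovi\'c, A. (2022). Convex minorants and
the fluctuation theory of L\'evy processes. {\it ALEA} {\bf 19}, 983--999.

\item Hahn, M. G. and Klass, M. J. (1997). Approximation of partial sums of arbitrary
i.i.d. random variables and the precision of the usual exponential upper bound.
{\it Ann. Probab.} {\bf 25}, 1451--1470.

\item Hahn, M. G. and Klass, M. J. (1998). Optimal upper and lower bounds for the
upper tails of compound Poisson processes.
{\it J. Theoret. Probab.} {\bf 11}, 535--559.

\item Hitczenko, P. and Montgomery-Smith, S. (2001). Measuring the magnitude of sums
of independent random variables. {\it Ann. Probab.} {\bf 29}, 447--466.

\item Jain, N. C. and Pruitt, W. E. (1987). Lower tail probability estimates for
subordinators and nondecreasing random walks. {\it Ann. Probab.} {\bf 15}, 75--101.

\item Kamphorst, B. and Zwart, B. (2015). Uniform asymptotics for compound Poisson
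processes with regularly varying jumps and vanishing drift. arXiv:1510.06955.

\item Klass, M. J. and Nowicki, K. (2010). Uniformly accurate quantile bounds for sums
of arbitrary independent random variables.
{\it J. Theoret. Probab.} {\bf 23}, 1068--1091.

\item Korshunov, D. (2018). On subexponential tails for the maxima of negatively
driven compound renewal and L\'evy processes.
{\it Stochastic Process. Appl.} {\bf 128}, 1316--1332; arXiv:1608.09004.

\item Kugler, J. and Wachtel, V. (2013). Upper bounds for the maximum of a random walk
with negative drift. {\it J. Appl. Probab.} {\bf 50}, 1131--1146.

\item Last, G. and Penrose, M. (2018). {\it Lectures on the Poisson Process}.
Cambridge Univ. Press.

\item Nagaev, A. V. (1969). Integral limit theorems taking large deviations into
account when Cram\'er's condition does not hold. I.
{\it Theory Probab. Appl.} {\bf 14}, 51--64.

\item Petrov, V. V. (1975). {\it Sums of Independent Random Variables}.
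Springer, Berlin.

\item Pitman, J. and Uribe Bravo, G. (2012). The convex minorant of a L\'evy process.
{\it Ann. Probab.} {\bf 40}, 1636--1674.

\item Pruitt, W. E. (1981). The growth of random walks and L\'evy processes.
{\it Ann. Probab.} {\bf 9}, 948--956.

\item Rhee, C.-H., Blanchet, J. and Zwart, B. (2019). Sample path large deviations for
L\'evy processes and random walks with regularly varying increments.
{\it Ann. Probab.} {\bf 47}, 3551--3605.

\item Sahni, S. (1975). Approximate algorithms for the 0/1 knapsack problem.
{\it J. ACM} {\bf 22}, 115--124.

\item Veraverbeke, N. (1977). Asymptotic behaviour of Wiener--Hopf factors of a random
walk. {\it Stochastic Process. Appl.} {\bf 5}, 27--37.

\item Willekens, E. (1987). On the supremum of an infinitely divisible process.
{\it Stochastic Process. Appl.} {\bf 26}, 173--175.

\item Wu, H. and Xu, W. (2026). Uniform local asymptotics for L\'evy processes with
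subexponential jumps. arXiv:2608.11637.

\end{enumerate}

\end{document}
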